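\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\prb}[1]{\textup{\textsf{#1}}}
\newcommand{\NP}{\textup{\textbf{NP}}}
\newcommand{\PSPACE}{\textup{\textbf{PSPACE}}}
\newcommand{\YES}{\textup{\textsc{yes}}}
\newcommand{\NO}{\textup{\textsc{no}}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reco}{\leftrightsquigarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\viol}{\mathsf{viol}}
\newcommand{\pop}{\mathsf{pop}}
\renewcommand{\phi}{\varphi}

\title{Near-Tight PSPACE-Hardness of \\ Approximating SAT Reconfiguration}
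\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \prb{Maxmin E$k$-SAT Reconfiguration}, one satisfying assignment of a formula is to be turned into another by single flips, so that the worst assignment on the way satisfies as many clauses as possible. By a theorem of Ohsaka (STACS 2023) and the subsequent proofs of his Reconfiguration Inapproximability Hypothesis, the case $k=3$ is \PSPACE-hard to approximate within some constant factor, even for formulas of bounded occurrence.

We prove that it is \PSPACE-hard to approximate within $\frac{15}{16}+\eps$, with perfect completeness and bounded occurrence. The proof adapts H{\aa}stad's three-query test to reconfiguration by means of \emph{timed literals} and a parity invariant. We also show that, with perfect completeness, every soundness below $\frac{29}{32}$ puts the gap problem in \NP. Thus the reconfiguration analogue of H{\aa}stad's $\frac78$ theorem fails for \PSPACE-hardness unless $\NP=\PSPACE$. The exact threshold between $\frac{29}{32}$ and $\frac{30}{32}$ remains open.

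As applications, we determine the approximation threshold of \prb{Maxmin E$k$-SAT Reconfiguration} up to $O(k^{-2})$. It is $1-\frac1k$ in general and $1-\frac{1}{\mathrm{e}k}$ for bounded occurrence, where only $1-\Theta(\frac1k)$ was known. For nearly satisfiable linear equations in three variables modulo $2$, the threshold between \PSPACE-hardness and \NP{} is exactly $\frac34$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{reconfiguration problem} asks whether two feasible solutions of a combinatorial problem are connected by small changes that preserve feasibility. The basic example is \prb{E$3$-SAT Reconfiguration}, in which the solutions are the satisfying assignments of a formula with three literals per clause, and a change is the flip of one variable. This problem is \PSPACE-complete \cite{GKMP09}.

Ito et al.~\cite{IDH11} proposed an optimization variant. In \prb{Maxmin E$k$-SAT Reconfiguration}, intermediate assignments may violate clauses, and we maximize the smallest fraction of satisfied clauses along the transformation. They proved \NP-hardness of approximation for clauses of width five and asked for \PSPACE-hardness. The distinction matters: assuming $\NP\neq\PSPACE$, the latter shows that good transformations of polynomial length need not exist at all. We study the factor at which \PSPACE-hardness begins.

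\subsection{Our Starting Point}

The main theorem of Ohsaka~\cite{Ohs23} states that \prb{Maxmin E$3$-SAT Reconfiguration} of bounded occurrence is \PSPACE-hard to approximate within some constant factor, under the Reconfiguration Inapproximability Hypothesis. The hypothesis was then proved by Hirahara and Ohsaka~\cite{HO24} and, independently, by Karthik and Manurangsi (see \cite{GKMRW25}). We use the resulting statement, Theorem~\ref{thm:base}, as a black box.

To the best of our knowledge, the strongest results on SAT since then are those of Hirahara and Ohsaka~\cite{HO25}. They give a $(1-\frac1{k-1}-\frac1k)$-factor algorithm, whose factor for $k=3$ is $0.572$ by a finer calculation. They prove \PSPACE-hardness within $1-\frac{3-\eps}{28k}$ for sufficiently large $k$, and \NP-hardness within $1-\frac1{8k}$. For $k=3$, their \PSPACE-hardness factor is an unspecified constant.

\subsection{Our Results}

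Our main result, Theorem~\ref{thm:main}, is that \prb{Maxmin E$3$-SAT Reconfiguration} of bounded occurrence is \PSPACE-hard to approximate within $\frac{15}{16}+\eps$, with perfect completeness.

In view of H{\aa}stad's theorem \cite{Has01}, one might expect the right factor to be $\frac78$. We rule this out for perfect completeness, unless $\NP=\PSPACE$. Whenever a transformation through satisfying assignments exists, there is one of \emph{linear} length and value at least $\frac{29}{32}-\eps$ (Theorem~\ref{thm:NP}). We have not been able to close the remaining gap of $\frac1{32}$.

The reduction does give an exact threshold for linear equations (Theorem~\ref{thm:lin}), and it gives the leading constant for wide clauses (Theorem~\ref{thm:k}). Table~\ref{tab} collects the bounds.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
constraints & \PSPACE-hard above & easier below \\
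\midrule
\prb{E$3$-SAT$(B)$} & $15/16$ & $29/32$ (\NP), $23/27$ (\textbf{P}) \\
\prb{E$3$-SAT} & $15/16$ & $29/32$ (\NP) \\
\prb{E$k$-SAT$(B)$} & $1-\frac{k-1}{k+15}\,g_k$ & $1-g_k$ (\textbf{P}) \\[2pt]
\prb{E$k$-SAT} & $1-\frac1{k+16}$ & $1-\frac1k-\frac{k+1}{2^{k-1}}$ (\textbf{P}) \\[2pt]
\prb{E$3$-LIN} & $3/4$ & $3/4$ (\NP) \\
\bottomrule
\end{tabular}
\caption{Soundness bounds proved in this paper, where $g_k=\frac1k(1-\frac1k)^{k-1}$. Completeness is $1$ for SAT and arbitrarily close to $1$ for LIN. In the hardness results, the occurrence bound $B$ depends on $k$ and on the distance to the stated value.}
\label{tab}
\end{table}

The main theorem is proved with a long code test \cite{BGS98,Has01} that reads one bit of a small table and two bits of a large table. When the tables are inconsistent, the resulting clause fails with probability about $\frac18$. We show that in a \NO{} instance, every transformation has a moment at which the consistency is at most about $\frac12$. Two difficulties are specific to reconfiguration.

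\begin{itemize}
\item Tables must be rewritten one bit at a time without violating any clause. So within a clause, a literal that becomes true must move before one that becomes false. Yet a variable must not reveal the sign with which it occurs. We attach to each variable a random \emph{timetable} for its flips, and a clause advances by one tick the flips that make its literals true. This shift is statistically invisible.
\item The test almost accepts the exclusive-or of a few honest proofs, so we can only decode a \emph{list} of assignments, whose members may appear and vanish in pairs. We show that the \emph{parity} of the number of members reachable from the starting assignment never changes.
\end{itemize}

\subsection{Additional Related Work}

The closest work in method is that of Hirahara and Ohsaka~\cite{HO26}. Over large alphabets, they show that \prb{Maxmin $q$-CSP Reconfiguration} is \PSPACE-hard above $2^{1-q}$ and, with perfect completeness, in \NP{} below it. Earlier bounds for $q=2$ appear in \cite{Ohs24,GKMRW25}. We share with \cite{HO26} the plan of encoding by direct products, decoding uniquely above agreement $\frac12$, and interpolating between consecutive decoded assignments. Short sequences are likewise their barrier to \PSPACE-hardness.

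Our decoding lemma conditions on the label of a small sub-tuple, as in direct product testing \cite{DG08,IKW12}. Sums of several assignments modulo $2$ also arise in the work of Khot and Saket~\cite{KS17}. For wide clauses, we sharpen two ideas of \cite{HO25}: passing through a random assignment, and using Horn-like clauses whose violation probability is not monotone.

\section{Preliminaries}

\paragraph{Notations.}
We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$. Distances between probability laws are total variation distances.

\subsection{Boolean Satisfiability and Reconfiguration}

An E$k$-CNF formula $\phi$ is a list of $m$ clauses over $n$ variables. Each clause involves $k$ distinct variables, and clauses may be repeated. The suffix $(B)$ means that every variable lies in at most $B$ clauses. Let $\viol_\phi(\sigma)$ be the fraction of clauses violated by an assignment $\sigma$.

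In a \emph{reconfiguration sequence}, consecutive assignments differ in at most one variable. Its \emph{violation} is the maximum of $\viol_\phi$ over its members, and its \emph{value} is one minus its violation. Let $\val_\phi(\sigma_\sss\reco\sigma_\ttt)$ be the largest value of a sequence from $\sigma_\sss$ to $\sigma_\ttt$. The problem \prb{Gap$_{c,s}$ E$k$-SAT Reconfiguration} is to distinguish \YES{} instances, where this value is at least $c$, from \NO{} instances, where it is less than $s$. For SAT, both endpoints are always satisfying. The same definitions apply to \prb{E$3$-LIN}, whose constraints are linear equations modulo $2$ in three distinct variables.

\begin{theorem}[{\cite[Theorem~3.1]{Ohs23} together with \cite{HO24,GKMRW25}}]\label{thm:base}
There are constants $B_0$ and $\eps_0>0$ for which \prb{Gap$_{1,1-\eps_0}$ E$3$-SAT$(B_0)$ Reconfiguration} is \PSPACE-hard.
\end{theorem}

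\subsection{Fractional Assignments}

A \emph{fractional assignment} gives each variable a probability of being true. We extend $\viol_\phi$ to it as the expectation under independent rounding, which is a multilinear function. Let $\val^*_\phi(\sigma_\sss\reco\sigma_\ttt)$ be the supremum of the values of sequences of fractional assignments that change one variable at a time. Clearly $\val^*\ge\val$. Variables occurring in no clause affect neither quantity.

The first lemma uses expander clouds in the manner of \cite{PY91,Ohs23}, but needs no equality constraints.

\begin{lemma}\label{lem:degree}
For all $k$ and $\eps>0$ there are $B$ and a polynomial-time map from E$k$-CNF instances to E$k$-CNF$(B)$ instances with the following properties. Value $1$ is preserved, and the value of the output is at most $\val^*+\eps$, where $\val^*$ refers to the input.
\end{lemma}
\begin{proof}
For some constant $D$ and every $N$, one can construct in polynomial time a $D$-regular multigraph on $N$ vertices whose nontrivial normalized eigenvalues have absolute value at most $\eps/k$ (add loops to the expanders of \cite{Din07} and take a power). Replace each variable by a cloud with one copy per occurrence, and put such a graph on the cloud. Replace each clause by the $D^k$ clauses obtained by substituting a neighbor for each of its $k$ occurrences, keeping the signs. Then each copy occurs $B=D^k$ times. At both endpoints, copies inherit the value of their variable.

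A flip between satisfying assignments is simulated by flipping the copies one by one. No clause is violated, as each contains at most one of these copies.

Conversely, the cloud averages of any sequence for the new formula form a fractional sequence for the old one. The fraction of violated clauses among the $D^k$ replacing $C$ equals the violation probability of $C$ when each occurrence is true with probability equal to the average over its neighbors. By the eigenvalue bound, the mean absolute difference between this average and the cloud average is at most $\eps/k$ on each cloud. So the two violations differ by at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:round}
For all $k$ and $\eps>0$ there is $\delta>0$ with the following property. Let $\sigma,\sigma'$ be assignments of an E$k$-CNF formula, and let $p$ be a fractional assignment with values in $\{0,\frac12,1\}$. Suppose that all three agree on every variable lying in more than $\delta m$ clauses, and that $\viol\le\gamma$ on the line segments $[\sigma,p]$ and $[p,\sigma']$. Then a sequence from $\sigma$ to $\sigma'$ with at most $2n$ steps and violation at most $\gamma+\eps$ can be found in deterministic polynomial time.
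\end{lemma}
\begin{proof}
Let $J\ge 2k/\eps$ be a power of two, and let $p^0,\dots,p^{2J}$ cut each segment into $J$ equal parts. Choose $r_v\in[2J]$ uniformly and independently for each variable $v$. Let $\sigma^j(v)$ be true if and only if $r_v\le 2Jp^j(v)$. Move from $\sigma^j$ to $\sigma^{j+1}$ in any order. Each variable flips at most twice in total.

Let $Z_j$ be the fraction of clauses that are violated by $\sigma^j$ or contain a variable flipped in this move. It bounds the violation during the move, and $\E Z_j\le\gamma+k/J\le\gamma+\eps/2$. A clause shares a nonconstant variable with at most $k\delta m$ clauses, so $Z_j$ has variance at most $k\delta$. If $\delta<\eps^2/(8kJ)$, Chebyshev's inequality and a union bound give $\max_jZ_j\le\gamma+\eps$ with positive probability. Only $2k$-wise independence was used, so it suffices to search a sample space of polynomial size.
\end{proof}

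\section{Hardness of Approximation for \prb{Maxmin E$3$-SAT$(B)$ Reconfiguration}}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac1{16})$ there is $B$ such that \prb{Gap$_{1,\frac{15}{16}+\eps}$ E$3$-SAT$(B)$ Reconfiguration} is \PSPACE-hard.
\end{theorem}

The theorem will follow from Lemma~\ref{lem:degree} and the next statement.

\begin{proposition}\label{prop:main}
For every $\eps>0$, a polynomial-time reduction maps each instance of the problem in Theorem~\ref{thm:base} to a list of triples of literals, each on three distinct variables, and two assignments $F_\sss,F_\ttt$. Read the triples as clauses to get $\psi$, and as equations ``an odd number of the literals is true'' to get $\psi^\oplus$. Then $F_\sss$ and $F_\ttt$ satisfy $\psi$, and the following hold.
\begin{itemize}
\item For \YES{} instances, $\val_\psi(F_\sss\reco F_\ttt)=1$ and $\val_{\psi^\oplus}(F_\sss\reco F_\ttt)\ge1-\eps$.
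\item For \NO{} instances, $\val^*_\psi(F_\sss\reco F_\ttt)\le\frac{15}{16}+\eps$ and $\val_{\psi^\oplus}(F_\sss\reco F_\ttt)\le\frac34+\eps$.
\end{itemize}
\end{proposition}

Fix an instance $(\phi,\sigma_\sss,\sigma_\ttt)$ of the problem in Theorem~\ref{thm:base}. We may assume that its number $m$ of clauses exceeds any given constant. Section~\ref{sec:decode} develops the decoding procedure. Section~\ref{sec:red} gives the reduction and its completeness, Section~\ref{sec:sound} analyzes the test, and Section~\ref{sec:together} concludes.

\subsection{Decoding Sets of Labels}\label{sec:decode}

\paragraph{Views.}
Let $W=(C_1,\dots,C_K)$ consist of independent uniformly random clauses of $\phi$. Its label set $L_W\subseteq\{0,1\}^{3K}$ is the product of the sets of satisfying assignments of the $C_i$.

A \emph{probe} at position $i\in[K]$ reads, with probability $\frac12$ each, either the three bits of $C_i$ or the bit of one random variable of $C_i$. Its \emph{name} is that clause or that variable. A tuple $U$ of probes is always placed at uniformly random distinct positions, so its names are independent and identically distributed. Its label set $L_U$ has one factor per probe: the satisfying assignments of the clause, or $\{0,1\}$ for a variable. The placement defines a surjective restriction map $L_W\to L_U$. \emph{Conditioning on a tuple always means conditioning on its names only.}

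The \emph{odd image} of a set under a map consists of the points having an odd number of preimages in the set. For $S\subseteq L_W$, let $S[U]\subseteq L_U$ be its odd image under restriction. Define $a[U']$ likewise for $a\subseteq L_U$ and a sub-tuple $U'$. We have $S[U][U']=S[U']$ and $|a[U']|\le|a|$, with equality only if restriction is injective on $a$.

In this subsection, $S\subseteq L_W$ is a random set with an arbitrary joint law with $W$, and probes are placed independently of $(W,S)$. The symbol $o(1)$ refers to $K\to\infty$ with the numbers of probes fixed. It is uniform in $\phi$ and in the law of $S$.

\begin{lemma}\label{lem:sample}
Let $A$ and $A'$ be tuples of probes at disjoint positions. If $Z\in[-1,1]$ is determined by $(W,S)$ and the placed tuple $A$, then
\[
\E\,\bigl|\E[Z\mid A,A']-\E[Z\mid A]\bigr|=o(1).
\]
In particular, the expected distance between the laws of $S[A]$ given $(A,A')$ and given $A$ is $o(1)$. Both statements remain true if the types of the probes are prescribed.
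\end{lemma}
\begin{proof}
Let $\xi(A,A')$ be the sign of the difference and $\bar\xi=\xi-\E[\xi\mid A]$. The left side equals $\E[Z\bar\xi(A,A')]$. Place $J=\lfloor(K-|A|)/|A'|\rfloor$ copies $A'_1,\dots,A'_J$ of $A'$ at random disjoint positions outside $A$. By symmetry, the left side equals $\E[Z\cdot\frac1J\sum_j\bar\xi(A,A'_j)]$. Given $A$, the summands are independent with mean $0$ and variance at most $1$, so this is at most $J^{-1/2}$.

For the second statement, sum over the boundedly many values of $S[A]$. Prescribing types conditions on an event of constant probability that is determined by the names.
\end{proof}

\paragraph{Representing lists.}
Fix $\gamma\in(0,\frac12)$ and an integer $r\ge1$, and choose $d$ with $r^2(1-\eps_0/6)^d\le\frac12$. Put
\[
\pop(U)=\max_{a\subseteq L_U,\ |a|\le r}\Pr\bigl[S[U]=a\bigm|U\bigr].
\]
Call an assignment $\pi$ of $\phi$ \emph{good} if $\viol_\phi(\pi)\le\eps_0/2$. Let $T$ be a tuple of $d$ variable probes. For a list $P$ of assignments, let $P[T]$ be the set of strings that occur an odd number of times among $\pi|_T$, $\pi\in P$. We say that $P$ \emph{represents} $(W,S)$ if it consists of at most $r$ good assignments and, with probability at least $\frac9{10}$ over $T$,
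\[
\Pr\bigl[S[T]=P[T]\bigm|T\bigr]\ge\tfrac12+\tfrac\gamma8 .
\]

\begin{lemma}\label{lem:decode}
There is $u_0=u_0(\gamma,r,\eps_0)$ such that the following holds for all large $K$. If a tuple $U$ of $u_0$ probes satisfies $\E(\pop(U)-\frac12)_+\ge\gamma$, then some list represents $(W,S)$.
\end{lemma}
\begin{proof}
Take a multiple $u_0$ of $d$ so large that $\delta=4(r+3)d/(\gamma u_0)$ satisfies $17\delta\le\eps_0/2$ and $(2^d+2d+1)\delta\le\gamma/80$. Let $U_j$ consist of the first $j$ probes of $U$, and let $a(\cdot)$ denote a set attaining $\pop(\cdot)$. Call $U_j$ \emph{heavy} if $\pop(U_i)\ge\frac12+\frac\gamma4$ for all $i\le j$.

\emph{Step 1: choosing an anchor.}
By Lemma~\ref{lem:sample}, there is $\kappa=o(1)$ such that $U$ is \emph{consistent} with probability $1-o(1)$. This means that for every $j<u_0$, the laws of $S[U_j]$ given $U_j$ and given $U_{j+1}$ are within distance $\kappa$. For consistent $U$,
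\begin{equation}\label{eq:cons}
\pop(U_j)\ \ge\ \Pr\bigl[S[U_j]=a(U_{j+1})[U_j]\bigm|U_j\bigr]\ \ge\ \pop(U_{j+1})-\kappa .
\end{equation}
By hypothesis, $\pop(U)\ge\frac12+\frac\gamma2$ with probability at least $\gamma$. Hence $U$, and with it every $U_j$, is heavy with probability at least $\gamma/2$.

Let $\mathcal G_j$ be the event that $U_j$ is heavy and $S[U_j]=a(U_j)$. Let $\mathcal F_j$ be the event that $\mathcal G_j$ holds, but $\mathcal G_{j+1}$ fails or $|a(U_{j+1})|\ne|a(U_j)|$. Fix a consistent $U$. If $U_j$ is not heavy, then $\mathcal F_j$ is impossible. There is at most one $j$ for which $U_j$ is heavy and $U_{j+1}$ is not. If $U_{j+1}$ is heavy, the probability in \eqref{eq:cons} exceeds $\frac12$, so $a(U_{j+1})[U_j]=a(U_j)$. Then $\mathcal G_{j+1}$ implies $\mathcal G_j$, and
\[
\Pr[\mathcal F_j\mid U_{j+1}]\le\bigl(\pop(U_j)+\kappa-\pop(U_{j+1})\bigr)+\bigl(|a(U_{j+1})|-|a(U_j)|\bigr),
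\]
where both brackets are nonnegative. Telescoping and averaging over $U$ gives $\sum_j\Pr[\mathcal F_j]\le r+2+o(1)\le r+3$.

So for some $j$, the event $\mathcal F=\mathcal F_j\cup\dots\cup\mathcal F_{j+d-1}$ has probability at most $\delta\gamma/4$. By Markov's inequality, with probability at least $\gamma/4$ the tuple $A=U_j$ is heavy and $\Pr[\mathcal F\mid A]\le\delta$. Fix such an $A$ for which, in addition, the three errors from Lemma~\ref{lem:sample} used below are $o(1)$ conditionally on $A$. This excludes only an $o(1)$ fraction of choices. Unless stated otherwise, probabilities are now conditioned on $A$.

\emph{Step 2: the list.}
Put $a=a(A)$ and $\mathcal E=\{S[A]=a\}$, so $\Pr[\mathcal E]\ge\frac12+\frac\gamma4$. Call a further probe $p$ \emph{regular} if $S[A,p]=a(A,p)$ and this set has size $|a|$. By Step 1, the probability that $\mathcal E$ holds and $p$ is irregular is at most $\delta$. It is at most $2\delta$ if the type of $p$ is prescribed. Also, for a tuple $T$ of $d$ further variable probes,
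\begin{equation}\label{eq:stable}
\Pr\bigl[\mathcal E\text{ and }|S[A,T]|\ne|a|\bigr]\le2^d\delta .
\end{equation}
For $\alpha\in a$ and a variable $v$, if $a(A,v)$ contains exactly one extension of $\alpha$, let $\pi^\alpha(v)$ be its last bit. Otherwise choose $\pi^\alpha(v)$ arbitrarily. Put $P=(\pi^\alpha)_{\alpha\in a}$.

\emph{Step 3: the members are good.}
Take a random position outside $A$, holding a clause $C$. Consider the four possible probes there, namely $C$ and its three variables. The probability that $\mathcal E$ holds and one of them is irregular is at most $8\delta$. If $\mathcal E$ holds and all four are regular, then $S[A,C]$ consists of exactly one extension of each $\alpha\in a$. Restricting to $(A,v)$ for $v$ in $C$ shows that this extension is $(\alpha,\pi^\alpha|_C)$. It is a label, so $\pi^\alpha$ satisfies $C$. Therefore $\Pr[\mathcal E\text{ and }\pi^\alpha\text{ violates }C]\le8\delta$.

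By Lemma~\ref{lem:sample}, this probability is at least $\frac12\viol_\phi(\pi^\alpha)-o(1)$. Thus $\viol_\phi(\pi^\alpha)\le17\delta\le\eps_0/2$.

\emph{Step 4: the list represents $(W,S)$.}
Suppose that $\mathcal E$ holds, that $|S[A,T]|=|a|$, and that each probe of $T$ is regular. As in Step 3, $S[A,T]=\{(\alpha,\pi^\alpha|_T):\alpha\in a\}$, and so $S[T]=P[T]$. With \eqref{eq:stable} we get
\[
\Pr[\mathcal E\text{ and }S[T]\ne P[T]]\le(2^d+2d)\delta.
\]
We use Lemma~\ref{lem:sample} twice more. On average over $T$, conditioning on $T$ changes $\Pr[\mathcal E]$ by $o(1)$, and dropping the conditioning on $A$ changes the law of $S[T]$ given $T$ by $o(1)$. So without conditioning on $A$,
\[
\Pr\bigl[S[T]=P[T]\bigm|T\bigr]\ge\tfrac12+\tfrac\gamma4-e(T),
\]
where $e(T)\ge0$ and $\E\,e(T)\le\gamma/80$. Markov's inequality finishes the proof.
\end{proof}

\paragraph{The parity invariant.}
Join two good assignments if they disagree on a random variable of a random clause with probability at most $\eps_0/6$. Let $\Omega$ be the connected component of $\sigma_\sss$ in this graph. Flipping the differing variables of two joined assignments one by one keeps the violation at most $\eps_0/2+3\cdot\eps_0/6=\eps_0$. Hence $\sigma_\ttt\notin\Omega$ in a \NO{} instance.

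\begin{lemma}\label{lem:parity}
Suppose that $P$ represents $(W,S)$, that $P'$ represents $(W,S')$, and that the laws of these two pairs are within distance $\gamma/80$. Then the numbers of members of $P$ and of $P'$ lying in $\Omega$ have the same parity.
\end{lemma}
\begin{proof}
With probability at least $\frac9{10}$ over $T$, the laws of $S[T]$ and $S'[T]$ given $T$ are within distance $\gamma/8$. So with probability at least $\frac7{10}$, each of $P[T]$ and $P'[T]$ has probability more than $\frac12$ under the first law, and then $P[T]=P'[T]$.

Let $Q$ be the concatenation of $P$ and $P'$. It contains at most $r^2$ pairs with one member inside $\Omega$ and one outside. Such a pair is not joined, so it agrees on $T$ with probability at most $(1-\eps_0/6)^d$. By the choice of $d$, some $T$ separates all these pairs and has $Q[T]=\emptyset$. Group the members of $Q$ by their restriction to $T$. Every group has even size and lies entirely inside or entirely outside $\Omega$.
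\end{proof}

\subsection{Long Codes with Timed Literals}\label{sec:red}

For the new formula, we write $-1$ for true and $+1$ for false.

\paragraph{Timed literals.}
Let $\Gamma$ be a directed graph and $M$ a positive integer. A \emph{timed literal} of $(\Gamma,M)$ is a pair $(h,t)$ with $h\colon V(\Gamma)\to\{\pm1\}$ and $t\colon E(\Gamma)\to\{0,\dots,M\}$. The pairs $(h,t)$ and $(-h,t)$ are the two literals of one variable, and these variables form a \emph{table}. The \emph{encoding} of a vertex $\ell$ gives $(h,t)$ the value $h(\ell)$.

For $\theta\colon E(\Gamma)\to[M]$, let $\langle h,\theta\rangle$ be the literal $(h,t)$ with
\[
t(e)=\begin{cases}\theta(e)-1&\text{if $h$ goes from false to true along $e$,}\\ \theta(e)&\text{otherwise.}\end{cases}
\]
If $h$ and $\theta$ are uniform and independent, the law of $\langle h,\theta\rangle$ is within distance $|E(\Gamma)|/M$ of the law of $(h,\theta)$. The latter is invariant under negation.

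\paragraph{Reduction.}
Let $\Gamma_U$ be the directed graph on $L_U$ whose edges change one bit from $0$ to $1$. That bit is the \emph{direction} of the edge. Define $\Gamma_W$ in the same way. Let $\widetilde\Gamma_W$ be obtained from $\Gamma_W$ by subdividing each edge $e=(\ell,\ell')$ into a directed path $\ell=(e,0),(e,1),\dots,(e,M)=\ell'$.

There is a \emph{small table} for $(\Gamma_U,M)$ for each tuple $U$ of $u$ names, and a \emph{large table} for $(\widetilde\Gamma_W,M')$ for each $W$. For a satisfying assignment $\pi$ of $\phi$, let $F_\pi$ encode $\pi|_U$ in table $U$ and $\pi|_W$ in table $W$. Put $F_\sss=F_{\sigma_\sss}$ and $F_\ttt=F_{\sigma_\ttt}$.

Given a placement of $U$ in $W$ and $\theta\colon E(\Gamma_U)\to[M]$, we extend restriction to a map $\rho_\theta\colon V(\widetilde\Gamma_W)\to L_U$. An edge $e=(\ell,\ell')$ of $\Gamma_W$ restricts either to a single label or to an edge $\bar e$ of $\Gamma_U$. In the first case, $\rho_\theta$ maps the whole path to that label. In the second case,
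\[
\rho_\theta(e,\tau)=\begin{cases}\ell|_U&\text{if }\tau<\theta(\bar e),\\ \ell'|_U&\text{if }\tau\ge\theta(\bar e).\end{cases}
\]
The test has a noise parameter $\zeta$ and proceeds as follows.
\begin{enumerate}
\item Choose $W$ and place a tuple $U$ of $u$ probes in it.
\item Choose $\theta\colon E(\Gamma_U)\to[M]$ and $\omega\colon E(\widetilde\Gamma_W)\to[M']$ uniformly.
\item Choose $g\colon L_U\to\{\pm1\}$ uniformly. Independently for each $\beta\in L_U$, put $g'(\beta)=-1$ if $g(\beta)=+1$. If $g(\beta)=-1$, put $g'(\beta)=+1$ with probability $1-\zeta$ and $g'(\beta)=-1$ otherwise.
\item Choose $h\colon V(\widetilde\Gamma_W)\to\{\pm1\}$ uniformly, and put $h'=h\cdot(g'\circ\rho_\theta)$.
\item Output $x=\langle g,\theta\rangle$ from table $U$, and $y=\langle h,\omega\rangle$ and $z=\langle h',\omega\rangle$ from table $W$.
\end{enumerate}

The constants are chosen in the following order. Let $\zeta<\min\{\eps/3,\frac12\}$ be the reciprocal of an integer, and let $r$ satisfy $(1-\zeta)^{r/2}\le\frac12$. Take $u_0$ from Lemma~\ref{lem:decode} with $\gamma=\zeta$, and then take $u$ large. Choose $M\ge2|E(\Gamma_U)|/\zeta$ for all $U$, then $K$ large, and then $M'\ge2|E(\widetilde\Gamma_W)|/\zeta$ for all $W$.

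Discard an outcome if two clauses of $W$ share a variable or if $g'$ is constant. This has probability at most $3B_0K^2/m+2(3/4)^{2^u}\le\zeta$. In the remaining outcomes $h'\ne\pm h$, so $x,y,z$ belong to distinct variables. List these triples with multiplicities proportional to their probabilities. The list has size $O(m^K)$, and this completes the reduction.

\paragraph{Completeness.}
Under $F_\pi$, the literal $x$ has value $g(\pi|_U)$, and the product of the values of $y$ and $z$ is $g'(\pi|_U)$. So every clause is satisfied, and the equation fails with probability $\zeta/2$ before discarding.

\begin{lemma}\label{lem:complete}
Let $\pi,\pi'$ be satisfying assignments of $\phi$ that differ in one variable $v$. Then some sequence from $F_\pi$ to $F_{\pi'}$ satisfies $\psi$ throughout and has violation at most $2\zeta$ for $\psi^\oplus$.
\end{lemma}
\begin{proof}
Sequences can be reversed, so assume $\pi(v)=0$. Variables in no listed triple are flipped at the end. A table that is used by a listed triple and involves $v$ does so exactly once, so its label has to move along a single edge, which we call $e$. For $\tau=0,\dots,M$, perform the following in all these tables, breaking ties arbitrarily.
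\begin{enumerate}
\item[(a)] In each small table, flip the variables $(g,t)$ such that $g$ differs at the ends of $e$ and $t(e)=\tau$.
\item[(b)] If $\tau<M$, let $f$ be the edge from $(e,\tau)$ to $(e,\tau+1)$ in each large table. For $\tau'=0,\dots,M'$ in turn, flip the variables $(h,t)$ such that $h$ differs at the ends of $f$ and $t(f)=\tau'$.
\end{enumerate}
This ends at $F_{\pi'}$. During (a), a large table encodes $(e,\tau)$, which we call its \emph{current} vertex. During (b), we call both ends of $f$ current.

Consider a listed triple whose $W$ involves $v$. We claim that while $x$ is false, $\rho_\theta$ maps every current vertex to a label at which $g$ is false. This is clear if $x$ never changes. If $x$ becomes true, it does so in (a) with $\tau=\theta(\bar e)-1$. Until then all current vertices have index less than $\theta(\bar e)$, so they map to the tail of $\bar e$. If $x$ becomes false, it does so in (a) with $\tau=\theta(\bar e)$. From then on all current vertices map to the head of $\bar e$. This proves the claim.

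Thus while $x$ is false, $h'=-h$ at all current vertices. During (a), one of $y,z$ is therefore true. During (b), either neither changes and one is true, or one becomes true at time $\omega(f)-1$ and the other becomes false at time $\omega(f)$. So the clause is never violated.

Triples whose $W$ does not involve $v$ keep their values. Before discarding, the other triples have probability at most $KB_0/m\le\zeta/2$. Hence the violation for $\psi^\oplus$ is at most $(\zeta/2+\zeta/2)/(1-\zeta)\le2\zeta$.
\end{proof}

\subsection{Soundness of the Test}\label{sec:sound}

Fix a fractional assignment $F$, and write $F(x)\in[-1,1]$ for the expected value of a literal $x$. Let $X=F(x)$, $Y=F(y)$ and $Z=F(z)$. Expectations are over the test before discarding. Define
\[
f_{U,\theta}(g)=F(\langle g,\theta\rangle),\qquad F_{W,\omega}(h)=F(\langle h,\omega\rangle).
\]
Write $\chi_S$ for the character of a set $S$. Given $(W,\omega)$, draw $\widetilde S\subseteq V(\widetilde\Gamma_W)$, giving each nonempty set $S$ probability $\widehat F_{W,\omega}(S)^2$ and the empty set the remaining probability. Let $\alpha\subseteq L_U$ be the odd image of $\widetilde S$ under $\rho_\theta$, and put
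\[
\widetilde\pop(U,\theta)=\max_{|a|\le r}\Pr[\alpha=a\mid U,\theta].
\]

\begin{lemma}\label{lem:fourier}
We have
\begin{align}
\E(1+X)(1+Y)(1+Z)&\ge1-8\zeta-|\E XYZ|,\label{eq:f1}\\
|\E XYZ|&\le\tfrac12+\zeta+\E\bigl(\widetilde\pop(U,\theta)-\tfrac12\bigr)_+.\label{eq:f2}
\end{align}
\end{lemma}
\begin{proof}
Each of $g,h,h'$ is uniform given the remaining choices that define its own literal. By the near invariance under negation and the choice of $M$ and $M'$, each of $|\E X|,|\E Y|,|\E Z|$ is at most $\zeta$.

Both $h$ and $h'$ are independent of $g$. With $b(W)=\E[Y\mid W]$, this gives $\E XY=\E XZ=\E[\E[X\mid U]\,b(W)]$. By Lemma~\ref{lem:sample} with $A$ empty, the absolute value is at most $\E|\E[b(W)\mid U]|\le|\E Y|+o(1)\le2\zeta$.

Averaging over $h$ alone gives
\[
\E_h[YZ]=\sum_S\widehat F_{W,\omega}(S)^2\,\chi_S(g'\circ\rho_\theta),
\]
and $\chi_S(g'\circ\rho_\theta)=\chi_a(g')$, where $a$ is the odd image of $S$. The bits of $g'$ are independent with mean $-\zeta$, so $\E\chi_a(g')=(-\zeta)^{|a|}\ge-\zeta$. Thus $\E YZ\ge-\zeta$, and \eqref{eq:f1} follows.

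The same expansion shows $|\E XYZ|\le\E\,c_{U,\theta}(\alpha)$, where
\[
c_{U,\theta}(a)=\bigl|\E_{g,g'}[f_{U,\theta}(g)\chi_a(g')]\bigr|\le1 .
\]
Fix $(U,\theta)$ and drop the subscript. For $a\ne a'$,
\[
c(a)+c(a')\le\max_\pm\E|\chi_a(g')\pm\chi_{a'}(g')|=1+\zeta^{|a\triangle a'|}\le1+\zeta .
\]
By the Cauchy--Schwarz inequality,
\[
c(a)^2\le\E_g\bigl[\E[\chi_a(g')\mid g]^2\bigr]=(1-2\zeta+2\zeta^2)^{|a|}\le(1-\zeta)^{|a|}.
\]
Let $a^*$ maximize $c$. If $c(a^*)\le\frac12$, then $\E[c(\alpha)\mid U,\theta]\le\frac12$. Otherwise $|a^*|\le r$, so $q=\Pr[\alpha=a^*\mid U,\theta]\le\widetilde\pop(U,\theta)$, and
\[
\E[c(\alpha)\mid U,\theta]\le q\,c(a^*)+(1-q)(1+\zeta-c(a^*))\le\tfrac12+\zeta+(q-\tfrac12)(2c(a^*)-1).
\]
This proves \eqref{eq:f2}.
\end{proof}

The map $\rho_\theta$ depends on $\theta$, so Lemma~\ref{lem:decode} does not yet apply. We remove this dependence by rounding all paths at one common time. Choose $\tau_0\in[M]$ uniformly. Let $S\subseteq L_W$ be the odd image of $\widetilde S$ under the map that fixes $L_W$ and sends $(e,\tau)$ to the tail of $e$ if $\tau<\tau_0$, and to its head otherwise. We call $(W,S)$ the pair \emph{induced} by $F$, and $\pop$ now refers to this pair.

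\begin{lemma}\label{lem:clock}
If $U'$ is a tuple of $u_0$ probes, then $\E(\pop(U')-\frac12)_+\ge\E(\widetilde\pop(U,\theta)-\frac12)_+-\zeta$.
\end{lemma}
\begin{proof}
Obtain $U'$ from $U$ by keeping the probes in a uniformly random index set $I\subseteq[u]$ of size $u_0$. Let $\mathcal B$ be the event that $|\alpha|\le r$ and $\alpha[U']\ne S[U']$. We first show that $\Pr[\mathcal B]\le\zeta/2$, even after fixing $W$, $\widetilde S$ and the placement of $U$.

View subsets of $L_U$ as vectors over $\mathbb F_2$, and let $\partial e$ be the pair of ends of an edge $e$ of $\Gamma_U$. The image under $\rho_\theta$ of an element of $\widetilde S$ is either fixed, or an end of one edge $e$ selected by $\theta(e)$. Hence
\[
\alpha=\alpha_0+\sum_{e\in E(\Gamma_U)}q_e(\theta(e))\,\partial e
\]
for a fixed vector $\alpha_0$ and functions $q_e\colon[M]\to\mathbb F_2$. By changing $\alpha_0$, we may assume that the density $p_e$ of $q_e^{-1}(1)$ is at most $\frac12$. Replacing every $\theta(e)$ by $\tau_0$ in this formula gives $S[U]$.

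For each bit $i$ of $U$, let $w_i$ be the minimum of $1$ and the sum of $p_e$ over the edges of direction $i$. Put $w=\sum_iw_i$, and let $R$ be a large constant depending only on $r$ and $\zeta$.

Suppose $w\le R$. If the direction of $e$ is not a bit of $U'$, then $\partial e[U']=\emptyset$. So $\alpha[U']\ne S[U']$ requires $q_e(\theta(e))=1$ or $q_e(\tau_0)=1$ for an edge whose direction lies in $U'$. This has probability at most $2wu_0/u$, which is at most $\zeta/2$ for large $u$.

Suppose $w>R$. Generate the independent bits $q_e(\theta(e))$ as follows: make $e$ \emph{active} with probability $2p_e$, toss a fair coin for each active edge, and use $0$ for the others. Direction $i$ has an active edge with probability at least $1-\mathrm e^{-2w_i}\ge w_i/2$, independently over $i$. For large $R$, at least $R/4$ directions have one, except with probability $\zeta/4$. Select one active edge in each of these directions. The selected edges form a forest, because a cycle in a hypercube uses each direction an even number of times. So their vectors $\partial e$ are linearly independent.

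Given everything but their coins, $\alpha$ is thus uniform on an affine space of dimension at least $R/4$. At least $R/4$ of its coordinates are then independent fair coins, and $\Pr[|\alpha|\le r]\le\zeta/4$ for large $R$. This proves $\Pr[\mathcal B]\le\zeta/2$.

Now let $a^*$ attain $\widetilde\pop(U,\theta)$. Then $|a^*[U']|\le r$ and
\[
\Pr\bigl[S[U']=a^*[U']\bigm|U,\theta,I\bigr]\ge\widetilde\pop(U,\theta)-\Pr[\mathcal B\mid U,\theta,I].
\]
Given $(U,I)$, the function $\theta$ is independent of $S[U']$. By Lemma~\ref{lem:sample}, the law of $S[U']$ given $(U,I)$ is within expected distance $o(1)$ of its law given $U'$. Therefore $\pop(U')\ge\widetilde\pop(U,\theta)$ up to a nonnegative error of expectation at most $\zeta/2+o(1)\le\zeta$.
\end{proof}

\subsection{Putting It Together}\label{sec:together}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Completeness follows from Lemma~\ref{lem:complete}. Consider a \NO{} instance and any sequence of fractional assignments from $F_\sss$ to $F_\ttt$. We claim that some member has $|\E XYZ|\le\frac12+3\zeta$.

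Suppose not. By \eqref{eq:f2} and Lemmas~\ref{lem:clock} and~\ref{lem:decode}, the pair induced by each member is represented by a list. For $F_\sss$ we have $F_{W,\omega}(h)=h(\sigma_\sss|_W)$, so $S=\{\sigma_\sss|_W\}$ and we may take the list $(\sigma_\sss)$. For $F_\ttt$ we may take $(\sigma_\ttt)$. One step changes at most one large table, so it changes the law of the induced pair by at most $m^{-K}\le\zeta/80$. By Lemma~\ref{lem:parity}, the parity of the number of members in $\Omega$ is the same for all the lists. It is odd for the first and even for the last, a contradiction.

For the member just found, \eqref{eq:f1} shows that the clause fails with probability
\[
\tfrac18\E(1+X)(1+Y)(1+Z)\ge\tfrac1{16}-\tfrac{11}8\zeta .
\]
The equation fails with probability $\frac12(1+\E XYZ)\ge\frac14-\frac32\zeta$. Discarding lowers each bound by at most $\zeta$, and $3\zeta<\eps$.
\end{proof}

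\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:main} and then Lemma~\ref{lem:degree}, each with error $\eps/3$.
\end{proof}

\section{Short Sequences of Value $\frac{29}{32}$}

The next theorem needs no bound on occurrences.

\begin{theorem}\label{thm:NP}
For every $\eps>0$ there is a constant $C$ such that the following holds. If an E$3$-CNF formula $\phi$ on $n$ variables has $\val_\phi(\sigma_\sss\reco\sigma_\ttt)=1$, then some sequence from $\sigma_\sss$ to $\sigma_\ttt$ has at most $Cn$ steps and value at least $\frac{29}{32}-\eps$. In particular, \prb{Gap$_{1,s}$ E$3$-SAT Reconfiguration} is in \NP{} for every $s<\frac{29}{32}$.
\end{theorem}

We first reduce the task to joining two out of many satisfying assignments, and then analyze a single clause.

\subsection{Reduction to Independent Samples}

\begin{observation}\label{obs:short}
Let $\mathcal S$ be a sequence from $\sigma_\sss$ to $\sigma_\ttt$ with violation at most $\gamma$. Call two of its members \emph{linked} if they are joined by a sequence with at most $2n$ steps and violation at most $\gamma$. If any $N$ distinct members include a linked pair, then some sequence from $\sigma_\sss$ to $\sigma_\ttt$ has at most $4Nn$ steps and violation at most $\gamma$.
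\end{observation}
\begin{proof}
The graph of links is connected. On a shortest path from $\sigma_\sss$ to $\sigma_\ttt$, the vertices in odd positions are pairwise unlinked. So the path has fewer than $2N$ vertices.
\end{proof}

\begin{lemma}\label{lem:ramsey}
For every finite set $\Sigma$ and $\eps>0$ there is $N$ such that any $N$ jointly distributed $\Sigma$-valued random variables include three whose joint law is within distance $\eps$ of a mixture of product laws $\mu^{\otimes3}$.
\end{lemma}
\begin{proof}
Suppose there are counterexamples for all $N$. For each $J$, Ramsey's theorem finds $J$ variables in a large counterexample such that any two increasing subsequences of equal length have laws within distance $1/J$. By compactness, along a subsequence of $J$ their finite-dimensional laws converge to those of an infinite sequence, all of whose subsequences have the same law. By the theorem of Ryll-Nardzewski \cite[Theorem~1.1]{Kal05}, such a sequence is a mixture of independent and identically distributed sequences. For large $J$, the first three variables then contradict our assumption.
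\end{proof}

\subsection{Analysis of a Single Clause}

The \emph{pattern} of a satisfying assignment on a clause is the nonempty subset of $[3]$ formed by its true literals. Let $\mu$ be a law on patterns. For $\{i,j,k\}=[3]$, write $a_i=\mu(\{i\})$, $b_i=\mu(\{j,k\})$ and $c=\mu([3])$. Put $b=b_1+b_2+b_3$ and
\[
e_2=\sum_{i<j}a_ia_j,\qquad e_3=a_1a_2a_3,\qquad T=\sum_ia_ib_i,\qquad Q=cT+\sum_{i<j}a_ia_j(b_k+c).
\]

\begin{claim}\label{clm:ineq}
We have $G_1:=2e_2+T+16Q\le\frac98$ and $G_2:=e_2-3e_3+bT+5Q\le\frac38$.
\end{claim}
\begin{proof}
For fixed $a_1,a_2,a_3,b,c$, each expression is affine in $(b_1,b_2,b_3)$. By symmetry we may assume $b_3=b$. Put $s=a_1+a_2$, $w=a_1a_2\le s^2/4$ and $z=a_3$. Then $Q=w(b+c)+cz(s+b)$ and
\[
G_1=2w+2sz+zb+16Q,\qquad G_2=w(1-3z)+sz+zb^2+5Q .
\]
We next move the mass $b$ elsewhere without decreasing either expression.

If $s\ge c+\frac15$, add it to $c$. The two increments are $bz(16(s-c)-1)$ and $bz(5(s-c)-b)$, both nonnegative.

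If $s<c+\frac15$, split it equally between $a_1$ and $a_2$. With $t=\frac s2+\frac b4$, the increments are
\[
b\bigl(t(2+16c)-16w+z\bigr)\qquad\text{and}\qquad b\bigl(t(1+5c)-5w+z(1-b-3t)\bigr).
\]
Here $w\le s(1+5c)/20$, so $16w\le s(1+8c)\le t(2+16c)$ and the first is nonnegative. For the second, $t(1+5c)-5w\ge\frac14(s+b)$ and $1-b-3t\ge z-\frac34(s+b)$. So the bracket is at least $\frac14(s+b)-\frac9{64}(s+b)^2\ge0$.

It remains to treat $b=0$. Put $A=a_1+a_2+a_3=1-c$. Then $e_2\le A^2/3$, and $A^2(9-8A)\le\frac{27}{16}$ by the AM--GM inequality. Thus $G_1=2e_2(9-8A)\le\frac98$. Schur's inequality $A^3+9e_3\ge4Ae_2$ gives
\[
G_2=e_2(6-5A)-3e_3\le e_2\bigl(6-\tfrac{19}3A\bigr)+\tfrac13A^3 .
\]
If the coefficient of $e_2$ is negative, this is at most $\frac13$. Otherwise it is at most $\frac29A^2(9-8A)\le\frac38$.
\end{proof}

For assignments $\sigma,\sigma',\sigma''$, let $\lambda$ be the coordinatewise majority of $\sigma$, $\sigma'$ and the \emph{negation} of $\sigma''$. Majority commutes with negating a variable, so the same formula gives the true literals of $\lambda$ on every clause.

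\begin{lemma}\label{lem:clause}
Suppose that the patterns of $\sigma,\sigma',\sigma''$ on a random clause are distributed as a mixture of laws $\mu^{\otimes3}$. Then the violation probability is at most $\frac3{32}$ either on all of $[\sigma,\sigma']$, or on all of $[\sigma,\lambda]$ and $[\lambda,\sigma']$.
\end{lemma}
\begin{proof}
Fix $\mu$ first. The clause can be violated on these segments only if the patterns of $\sigma$ and $\sigma'$ are disjoint. At $(1-t)\sigma+t\sigma'$, the violation probability is $(2e_2+T)\,t(1-t)$.

At $(1-t)\sigma+t\lambda$, it is $N_1t(1-t)^2+N_2t^2(1-t)+N_3t^3$. Here $N_j$ is the sum, over $j$-element sets $J\subseteq[3]$, of the probability of violation when the literals in $J$ follow $\lambda$ and the others follow $\sigma$. Identifying assignments with patterns, this event is
\[
\sigma\subseteq J,\qquad\sigma\cap\sigma'=\emptyset,\qquad(\sigma\cup\sigma')\cap J\subseteq\sigma''.
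\]
Let $p_i$ be the probability that a pattern contains $i$, and let $p_{ij}=b_k+c$ be the probability that it contains $i$ and $j$. Using $p_i+p_j=1-a_k+p_{ij}$, we find
\begin{align*}
N_1&=\sum_ia_ip_i(1-p_i)\le\tfrac14,\\
N_2&=\sum_{i<j}a_ia_j(p_i+p_j+2p_{ij})+T(b+3c)=e_2-3e_3+bT+3Q,\\
N_3&=2Q .
\end{align*}
Claim~\ref{clm:ineq} now reads $(2e_2+T)+8N_3\le\frac98$ and $N_2+N_3\le\frac38$. These inequalities survive averaging over $\mu$, and from here on all quantities are averaged.

If $2e_2+T\le\frac38$, the segment $[\sigma,\sigma']$ works. Otherwise $N_3\le\frac3{32}$, and the violation on $[\sigma,\lambda]$ is at most
\[
\tfrac14t(1-t)^2+(\tfrac38-N_3)\,t^2(1-t)+N_3t^3 .
\]
This is affine in $N_3$. At $N_3=0$ it is at most $\frac38t(1-t)\le\frac3{32}$. At $N_3=\frac3{32}$ it is at most $\frac3{32}(1-(1-t)^3)$. The segment $[\lambda,\sigma']$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
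Take $\delta$ from Lemma~\ref{lem:round} and $N$ from Lemma~\ref{lem:ramsey}, both with error $\eps/2$. At most $3/\delta$ variables lie in more than $\delta m$ clauses. So among any $N2^{\lceil3/\delta\rceil}$ distinct members of a satisfying sequence, $N$ agree on all these variables.

Regard their patterns on a random clause as random variables, and choose $\sigma,\sigma',\sigma''$ by Lemma~\ref{lem:ramsey}. By Lemma~\ref{lem:clause}, the violation is at most $\frac3{32}+\frac\eps2$ on $[\sigma,p]$ and $[p,\sigma']$ for some $p\in\{\sigma',\lambda\}$. This $p$ agrees with $\sigma$ and $\sigma'$ wherever they agree. Lemma~\ref{lem:round} therefore links $\sigma$ and $\sigma'$ with violation at most $\frac3{32}+\eps$, and Observation~\ref{obs:short} applies.
\end{proof}

\section{Applications}

\subsection{\prb{Maxmin E$k$-SAT Reconfiguration}}

Recall that $g_k=\frac1k(1-\frac1k)^{k-1}=\frac1{\mathrm ek}+O(k^{-2})$.

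\begin{theorem}\label{thm:k}
Fix $k\ge3$ and a small $\eps>0$.
\begin{enumerate}
\item[(i)] \prb{Gap$_{1,1-\frac1{k+16}+\eps}$ E$k$-SAT Reconfiguration} is \PSPACE-hard. A sequence of value at least $1-\frac1k-\frac{k+1}{2^{k-1}}$ between any two satisfying assignments can be found in deterministic polynomial time.
\item[(ii)] For some $B$, \prb{Gap$_{1,1-\frac{k-1}{k+15}g_k+\eps}$ E$k$-SAT$(B)$ Reconfiguration} is \PSPACE-hard. For every $B$, \prb{Maxmin E$k$-SAT$(B)$ Reconfiguration} has a deterministic polynomial-time $(1-g_k-\eps)$-factor approximation.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Reduction.}
Let $\gamma<\frac1{16}$ be a rational number close to $\frac1{16}$. Take $\psi$ from Proposition~\ref{prop:main}, with $\val^*\le1-\gamma$ on \NO{} instances. Add variables $y_1,\dots,y_k$, false at both endpoints. Using repetitions, give total weight $\eta$ to the clauses $C\vee y_1\vee\dots\vee y_{k-3}$ for $C$ in $\psi$. Give weight $(1-\eta)/k$ to each of the $k$ \emph{guards} $\neg y_i\vee\bigvee_{j\ne i}y_j$. Keeping all $y_i$ false shows perfect completeness.

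\emph{Soundness for (i).}
A sequence that never flips any $y_i$ has violation at least $\eta\gamma$. In any other sequence, the first such flip violates a guard. With $\eta=1/(1+k\gamma)$, the violation is at least $\gamma/(1+k\gamma)$ in both cases. This tends to $\frac1{k+16}$ as $\gamma\to\frac1{16}$.

\emph{Soundness for (ii).}
Consider a fractional sequence. Let $p_i$ be the probability that $y_i$ is true, and put $\Pi=\prod_i(1-p_i)$. If $\Pi$ stays above $(1-\frac1k)^k=(k-1)g_k$, the violation is at least $\eta\gamma(k-1)g_k$.

Otherwise $\Pi=(1-\frac1k)^k$ at some point of the segment between two consecutive members. There, by the AM--GM inequality, the guards contribute
\[
\frac{1-\eta}k\,\Pi\sum_i\Bigl(\frac1{1-p_i}-1\Bigr)\ge(1-\eta)\,\Pi\,\bigl(\Pi^{-1/k}-1\bigr)=(1-\eta)g_k .
\]
The violation is affine on that segment, so it is at least this large at one end. With $\eta=1/(1+(k-1)\gamma)$, both bounds tend to $\frac{k-1}{k+15}g_k$. Now apply Lemma~\ref{lem:degree}.

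\emph{Algorithm for (i).}
Let $D(\sigma,A,\prec)$ be the fraction of clauses violated at some moment while the variables are reset from $\sigma$ to $A$ in the order $\prec$. Let $\sigma$ be satisfying, and let $A$ and $\prec$ be uniform. A clause with $j$ true literals is violated only if the first $j$ of its literals to change are the true ones. This has probability at most $1/\binom kj\le1/k$ for $j<k$, and $2^{-k}\le1/k$ for $j=k$. So $\E D(\sigma,A,\prec)\le1/k$.

Fix an order $\prec_0$, and put $\Delta(A)=\E_HD(A,H,\prec_0)$ for uniform $H$. If $A$ is uniform too, each clause passes through at most $k+1$ uniformly distributed states. Hence $\E\Delta(A)\le(k+1)2^{-k}$.

Put $\beta=\frac1k+(k+1)2^{1-k}$. By the method of conditional expectations, find $(A,\prec)$ with $D(\sigma_\sss,A,\prec)+2\Delta(A)\le\beta$, and find $(A',\prec')$ with the same property for $\sigma_\ttt$. Then find $H$ with
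\[
D(A,H,\prec_0)+D(A',H,\prec_0)\le\Delta(A)+\Delta(A')\le\beta .
\]
The sequence through $\sigma_\sss,A,H,A',\sigma_\ttt$ has violation at most $\beta$.

\emph{Algorithm for (ii).}
Let $p$ be identically $\frac12$. On the segment from a satisfying assignment to $p$, each variable is flipped with some probability $t\le\frac12$. A clause with $j\ge1$ true literals then fails with probability $t^j(1-t)^{k-j}\le t(1-t)^{k-1}\le g_k$. If $B\le\delta m$, apply Lemma~\ref{lem:round}. Otherwise the instance has constant size and is solved exactly.
\end{proof}

\subsection{\prb{Maxmin E$3$-LIN Reconfiguration}}

For equations, the soundness in Proposition~\ref{prop:main} is optimal. The matching sequence groups the variables by the first time they move, in the spirit of min-wise hashing \cite{Bro97}.

\begin{theorem}\label{thm:lin}
For every $\eps\in(0,\frac18)$, \prb{Gap$_{1-\eps,\frac34+\eps}$ E$3$-LIN Reconfiguration} is \PSPACE-hard. For every $\delta\in(0,\frac34)$ there is $\eps>0$ such that \prb{Gap$_{1-\eps,\frac34-\delta}$ E$3$-LIN Reconfiguration} is in \NP.
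\end{theorem}
\begin{proof}
The first statement follows from Proposition~\ref{prop:main}. For the second, choose $N$ and $J$ large in terms of $\delta$, then $\eta\le\frac12$ small, and put $\eps=\eta^2$. Let $\mathcal S$ be a sequence from $\sigma_\sss$ to $\sigma_\ttt$ with violation at most $\eps$.

The \emph{weight} of a set of variables is its number of occurrences divided by $m$. When a variable is flipped, each equation containing it is violated before or after the flip. So every variable flipped in $\mathcal S$ has weight at most $2\eps\le\eta$.

Start with $R$ equal to the set of all variables. While some member of $\mathcal S$ differs from $\sigma_\sss$ on a subset of $R$ of weight at least $\eta$, take the earliest such member. Declare the variables of $R$ on which it differs from $\sigma_\sss$ a \emph{block}, and remove them from $R$. There are at most $3/\eta$ blocks, each of weight at most $2\eta$.

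Set aside the equations violated by $\sigma_\sss$ or by a chosen member, a fraction at most $4\eta$. Any other equation that meets a block has exactly two variables in the first block it meets, because $\sigma_\sss$ and the chosen member both satisfy it. Call its third variable its \emph{single}.

Take any $N$ members of $\mathcal S$. At most $N^2/4$ pairs of them disagree on a given variable. So some pair $\sigma,\sigma'$ disagrees on the single of at most a $\frac N{2(N-1)}$ fraction of all equations. Also set aside the equations violated by $\sigma$ or $\sigma'$, and those containing a variable of $R$ on which they differ. These form a fraction at most $3\eta$.

Give each block an independent uniform time in $[J]$, and reset it from $\sigma$ to $\sigma'$ at that time. Reset $R$ at the end. A remaining equation can be violated just after time $j$ only if its single differs, and exactly one of the block of the single and the block of the other two variables has been reset. The latter has probability $2\frac jJ(1-\frac jJ)\le\frac12$.

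So the fraction of remaining equations that are violated after time $j$, or touched at time $j+1$, has expectation at most $\frac N{4(N-1)}+\frac3J$. Its variance is at most $6\eta$, since each block meets at most a $2\eta$ fraction of the equations. By Chebyshev's inequality and a union bound over $j$, some choice of times gives violation at most $\frac14+\delta$, including the equations set aside. Observation~\ref{obs:short} now yields a witness with $O(n)$ steps.
\end{proof}

\section{Conclusions}

Assuming $\NP\ne\PSPACE$, the soundness at which \prb{Gap$_{1,s}$ E$3$-SAT Reconfiguration} becomes \PSPACE-hard lies between $\frac{29}{32}$ and $\frac{15}{16}$, with or without a bound on occurrences. We leave its exact value open.

Each bound has a visible limitation. Encoding an equation by four clauses divides the violation by four, so Theorem~\ref{thm:lin} shows that this route cannot pass $\frac{15}{16}$. In the other direction, Lemma~\ref{lem:clause} is tight for the uniform law on the four odd patterns. That lemma uses only independent samples from the given sequence, whereas Theorem~\ref{thm:lin} also uses the fact that the sequence moves in small steps. Combining the two arguments seems the most promising way to narrow the gap.

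\end{document}
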